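\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\MF}{\mathcal M_F}

\title[Maximum Hermitian codes from an eigenspace]{Maximum Hermitian $d$-Codes from an Eigenspace of a Frobenius Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt (2018) bounded the size of additive Hermitian $d$-codes and attained his bound except when $n$ and $d$ are even and $4\le d\le n-2$. Santonastaso and Zhou (2026) recently attained it for all parameters, using central simple algebras with unitary involution. We give a short elementary proof of their theorem, for their entire family of codes. We take the classical symmetric trace forms on a larger finite field, extend them to Hermitian forms, and restrict them to one eigenspace of a Frobenius map. The minimum distance then follows from the fact that Galois conjugate eigenspaces contain equal shares of the radical. The proof also gives a closed formula for the matrices of the codes.
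\end{abstract}

\maketitle

\section{Introduction}

A \emph{$d$-code} is a set of matrices over a finite field in which the difference of any two distinct members has rank at least $d$. Largest possible $d$-codes were found by Delsarte \cite{Del78} and Gabidulin \cite{Gab85} for unrestricted matrices. The problem was then taken up for matrices with a symmetry: by Delsarte and Goethals \cite{DG75} in the alternating case, and by Schmidt \cite{Sch10,Sch15,Sch18} in the symmetric and Hermitian cases.

Write $\mathcal H_n(\E/\F)$ for the set of Hermitian matrices of order $n$ with respect to a quadratic extension $\E/\F$ of finite fields. By \cite[Theorem~1]{Sch18}, if $1\le d\le n$ and a $d$-code $\mathcal C\subseteq\mathcal H_n(\E/\F)$ is an additive subgroup, then
\begin{equation}\label{eq:bound}
  |\mathcal C|\le|\F|^{n(n-d+1)}.
\end{equation}
In the case of equality, $\mathcal C$ is called a \emph{maximum additive Hermitian $d$-code}. The existence of such codes for even $n$ and $d$ with $4\le d\le n-2$ was left open in \cite{Sch18}.

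Santonastaso and Zhou \cite{SZ} answered this question with one family covering all parameters. Let $\sigma$ be a generator of $\Gal(\F_{q^n}/\F_q)$, and let $F\in\F_q[Y]$ be monic, irreducible and self-reciprocal of even degree $s$. They form the quotient $R_F=R/RF(X^n)$ of the skew polynomial ring $R=\F_{q^n}[X;\sigma]$ and consider its subset
\begin{equation}\label{eq:code}
  \mathcal S_\ell(F)=
  \Bigl\{\alpha_0+\sum_{i=1}^{\ell}\bigl(\alpha_iX^i+\sigma^{-i}(\alpha_i)X^{-i}\bigr)
  :\alpha_0,\ldots,\alpha_\ell\in\F_{q^n}\Bigr\},
  \qquad \ell=\frac{s(n-d+1)}2-1.
\end{equation}
Their main theorem \cite[Theorem~4.1]{SZ} says that, for $1\le d\le n$, a suitable isomorphism $R_F\cong M_n(\F_{q^s})$ turns $\mathcal S_\ell(F)$ into a maximum additive Hermitian $d$-code in $\mathcal H_n(\F_{q^s}/\F_{q^{s/2}})$. To reach Hermitian matrices, their proof uses the theorems of Artin--Wedderburn and Wedderburn, an anti-isomorphism from \cite{GLNS}, the Skolem--Noether theorem and Hilbert's Theorem~90. To bound the ranks, it uses Sheekey's rank formula and a theorem on the right divisors of $F(X^n)$; see \cite{She20}.

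The purpose of this note is to prove the same theorem, for all $q,n,d,s,\sigma$ and $F$, without these tools. Put $N=q^{s/2}+1$ and extend $\sigma$ to the larger field $\F_{q^{nN}}$. Substituting $\sigma$ for $X$ in \eqref{eq:code} gives a map $f$ on this field that is self-adjoint for the trace form, commutes with $\sigma^n$, and has nullity at most $2\ell$. After extending scalars to $\F_{q^s}$, the trace form becomes Hermitian and the space splits into $N$ orthogonal eigenspaces of $\sigma^n$, each of dimension $n$. The $s$ roots of $F$ are among the eigenvalues. They are Galois conjugate, so $f$ has the same nullity on the $s$ corresponding eigenspaces. On each of them the nullity is therefore at most
\[
  \frac{2\ell}{s}<n-d+1,
\]
which is the required rank bound. The argument uses linear algebra and textbook facts on finite fields, chiefly the normal basis theorem. As in \cite{SZ}, the upper bound \eqref{eq:bound} is quoted from \cite{Sch18}.

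The codes themselves, including the choice of a self-reciprocal $F$, are due to Santonastaso and Zhou, and their proof ends with the same numerical inequality. Composing the trace form with a linearized polynomial and counting roots is the method of \cite{DG75,Sch10,Sch15,Sch18}; our forms $\Tr(f(x)y)$ are Schmidt's symmetric forms with coefficients restricted to a subfield. Letting a Frobenius map act on the roots of a linearized polynomial goes back to Ore \cite{Ore34}. The passage from a symmetric form to Hermitian forms on the components of a cyclic group action is familiar from quasi-cyclic codes; see Ling and Sol\'e \cite{LS01}. Other realizations of $R_F$ as an endomorphism ring appear in \cite{She20,SZauto} and \cite[Section~6]{SZ}. The contribution here is a realization that comes with its Hermitian form, so that the involution and the rank bound can both be read off directly. We do not treat the results of \cite{SZ} on the equivalence of codes.

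\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes terminology and proves the standard kernel bound. Section~\ref{sec:construction} constructs maximum codes for all parameters, with no reference to skew polynomial rings. Section~\ref{sec:skew} checks that these are the codes \eqref{eq:code}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power, $n\ge1$, and $s\ge2$ is even. We put
\[
  \K=\F_q,\qquad \LL=\F_{q^n},\qquad \E=\F_{q^s},\qquad \F=\F_{q^{s/2}},\qquad N=q^{s/2}+1,
\]
and we write $\bar\lambda=\lambda^{q^{s/2}}$ for $\lambda\in\E$. The conjugate transpose of a matrix $A$ over $\E$ is denoted by $A^*$.

\subsection{Hermitian forms}
A \textbf{Hermitian form} on an $\E$-space $V$ is a map $H\colon V\times V\to\E$, linear in the first argument, with $H(w,v)=\overline{H(v,w)}$. Its \textbf{rank} is the codimension of its radical $\{v:H(v,V)=0\}$. If $\dim V=n$, then taking Gram matrices in a fixed basis identifies the Hermitian forms on $V$ with $\mathcal H_n(\E/\F)$, preserving sums and ranks.

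If $h$ is a nondegenerate Hermitian form on $V$, each $f\in\End_\E(V)$ has a unique \textbf{adjoint} $f^\dagger$, defined by $h(fv,w)=h(v,f^\dagger w)$. When $f=f^\dagger$, the form $h(fv,w)$ is Hermitian and its radical is $\ker f$.

\subsection{Kernels of $\sigma$-polynomials}
For the Frobenius map $x\mapsto x^q$, the next lemma just counts the roots of a polynomial. It is well known for other generators too (see \cite{GQ09}), and we include the proof.

\begin{lemma}\label{lem:kernel}
Let $\Omega/\K$ be a finite extension and let $\sigma$ generate $\Gal(\Omega/\K)$. Let $a\le b$ be integers, and let $c_a,\ldots,c_b\in\Omega$ be not all zero. Then the map $f(x)=\sum_{i=a}^bc_i\sigma^i(x)$ on $\Omega$ satisfies $\dim_\K\ker f\le b-a$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f\circ\sigma^{-a}$, we assume $a=0$ and use induction on $b$. There is nothing to prove if $f$ is injective, as it is for $b=0$. Otherwise take $y\neq0$ with $f(y)=0$. Replacing $f(x)$ by $f(yx)$ multiplies each $c_i$ by $\sigma^i(y)\ne0$ and keeps the nullity, so we may assume $f(1)=\sum c_i=0$. Then $Y-1$ divides $\sum c_iY^i$, and hence $f=g\circ(\sigma-1)$, where $g=\sum_{i=0}^{b-1}c_i'\sigma^i$ and the $c_i'$ are not all zero. As $\ker(\sigma-1)=\K$, we get $\dim_\K\ker f\le\dim_\K\ker g+1\le b$.
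\end{proof}

\section{The construction}\label{sec:construction}

\subsection{An eigenspace of a Frobenius map}
Fix $u\in\E$ such that
\begin{equation}\label{eq:u}
  \K(u)=\E\qquad\text{and}\qquad u^N=1.
\end{equation}
Any element of order $N$ will do: it exists because $N$ divides $q^s-1$, and it generates $\E$ because proper subfields of $\E$ have fewer than $N$ elements.

Let $\Omega=\F_{q^{nN}}$, let $\sigma$ be a generator of $\Gal(\Omega/\K)$, and write $\Tr=\Tr_{\Omega/\K}$. The automorphism $\tau=\sigma^n$ has order $N$ and fixes $\LL$ pointwise. Consider the $nN$-dimensional $\E$-space $U=\E\otimes_\K\Omega$ with the Hermitian form
\[
  h(\lambda\otimes x,\mu\otimes y)=\lambda\bar\mu\,\Tr(xy).
\]
This form is nondegenerate because the trace form is. Every $\K$-linear map on $\Omega$ extends to an $\E$-linear map on $U$ with the same nullity, which we denote by the same symbol. For $\alpha\in\LL$ and $i\in\Z$, let $\alpha\sigma^i$ be the map $x\mapsto\alpha\sigma^i(x)$. Since $\Tr\circ\sigma=\Tr$, we have
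\begin{equation}\label{eq:adjoint}
  (\alpha\sigma^i)^\dagger=\sigma^{-i}(\alpha)\,\sigma^{-i}.
\end{equation}
In particular, $\tau$ preserves $h$. Our codes will be defined on the eigenspace
\[
  V=\{v\in U:\tau v=uv\}.
\]

\begin{proposition}\label{prop:eigenspace}
The following hold.
\begin{enumerate}
\item[(i)] The space $V$ has dimension $n$ over $\E$, and $h$ is nondegenerate on $V$.
\item[(ii)] If $f=\sum_{i=a}^b\alpha_i\sigma^i$ with $\alpha_a,\ldots,\alpha_b\in\LL$ not all zero, then $f(V)\subseteq V$ and
\[
  \dim_\E(V\cap\ker f)\le\frac{b-a}{s}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The field $\E$ contains $N$ distinct elements $z$ with $z^N=1$, that is, with $\bar z=z^{-1}$. For each of them let $U_z$ be the $z$-eigenspace of $\tau$, so that $V=U_u$.

(i) Let $\xi_i=\sigma^i(\xi)$, $i\in\Z/nN\Z$, be a normal basis of $\Omega$ over $\K$. Then $\tau\xi_i=\xi_{i+n}$, so the $n$ linearly independent vectors
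\begin{equation}\label{eq:basis}
  e_i(z)=\sum_{k=0}^{N-1}z^{-k}\otimes\xi_{i+nk},\qquad 0\le i<n,
\end{equation}
lie in $U_z$. As $\dim_\E U=nN$, every $U_z$ has dimension exactly $n$ and $U=\bigoplus_zU_z$. For $v\in U_z$ and $w\in U_{z'}$ we have $h(v,w)=h(\tau v,\tau w)=(z/z')\,h(v,w)$. The direct sum is therefore orthogonal, and so each summand is nondegenerate.

(ii) Since $\tau$ fixes the coefficients $\alpha_i$, it commutes with $f$, and $f(V)\subseteq V$. For $\gamma\in\Gal(\E/\K)$, the semilinear bijection $\gamma\otimes\mathrm{id}$ of $U$ commutes with both $f$ and $\tau$. Hence it maps $U_u\cap\ker f$ onto $U_{\gamma(u)}\cap\ker f$. The $s$ eigenvalues $\gamma(u)$ are distinct by \eqref{eq:u}, so Lemma~\ref{lem:kernel} gives
\[
  s\,\dim_\E(V\cap\ker f)=\sum_\gamma\dim_\E(U_{\gamma(u)}\cap\ker f)\le\dim_\E\ker f\le b-a.\qedhere
\]
\end{proof}

\subsection{The codes}
Given $d$ with $1\le d\le n$, let $\ell=s(n-d+1)/2-1$. For $\alpha=(\alpha_0,\ldots,\alpha_\ell)\in\LL^{\ell+1}$ define
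\[
  f_\alpha=\alpha_0+\sum_{i=1}^\ell\bigl(\alpha_i\sigma^i+\sigma^{-i}(\alpha_i)\,\sigma^{-i}\bigr),
  \qquad
  H_\alpha(v,w)=h(f_\alpha v,w)\quad(v,w\in V).
\]

\begin{theorem}\label{thm:forms}
The forms $H_\alpha$, $\alpha\in\LL^{\ell+1}$, are pairwise distinct and constitute a maximum additive Hermitian $d$-code in $\mathcal H_n(\E/\F)$. Its minimum distance is exactly $d$.
\end{theorem}

\begin{proof}
By \eqref{eq:adjoint}, $f_\alpha$ is self-adjoint. By Proposition~\ref{prop:eigenspace}, $H_\alpha$ is then a Hermitian form on the $n$-dimensional space $V$ with radical $V\cap\ker f_\alpha$, and for $\alpha\neq0$ this radical has dimension at most $2\ell/s<n-d+1$. Thus $\rk(H_\alpha)\ge d$ for all $\alpha\ne0$. The additive map $\alpha\mapsto H_\alpha$ is therefore injective, and its image is a $d$-code of size
\[
  q^{n(\ell+1)}=|\F|^{n(n-d+1)}.
\]
This is the value in \eqref{eq:bound}. If $d<n$, the same bound shows that the code is too large to be a $(d+1)$-code.
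\end{proof}

The case $s=2$ of Theorem~\ref{thm:forms} already gives maximum codes for every quadratic extension of finite fields and every pair $(n,d)$.

\begin{remark}\label{rem:matrices}
The matrices of the code can be written down. Take the basis $e_i=e_i(u)$ of $V$ from \eqref{eq:basis}. Since $\tau$ commutes with $f_\alpha$ and preserves the trace, and since $N=1$ in $\K$, we find
\[
  H_\alpha(e_i,e_j)
  =\sum_{k,k'=0}^{N-1}u^{k'-k}\,\Tr\bigl(f_\alpha(\xi_{i+nk})\,\xi_{j+nk'}\bigr)
  =\sum_{k=0}^{N-1}u^{k}\,\Tr\bigl(f_\alpha(\xi_i)\,\xi_{j+nk}\bigr).
\]
The smallest case left open in \cite{Sch18} is $(q,n,d)=(2,6,4)$. Here we take $s=2$, so that $N=3$, $\Omega=\F_{2^{18}}$ and $\ell=2$, and $u$ is a primitive element of $\F_4$.
\end{remark}

\section{The codes in the skew-polynomial framework}\label{sec:skew}

We now recover the theorem in the form given in \cite{SZ}. Let $\sigma$ be any generator of $\Gal(\LL/\K)$, and let $R=\LL[X;\sigma]$ be the ring of polynomials $\sum\alpha_iX^i$ over $\LL$ with the rule $X\alpha=\sigma(\alpha)X$. Let $F\in\K[Y]$ be monic and irreducible of degree $s$, and \textbf{self-reciprocal}, so that its set of roots is closed under inversion. The element $F(X^n)$ is central in $R$. Each class in $R_F=R/RF(X^n)$ has a unique representative of degree less than $ns$, and $X$ is invertible in $R_F$ because $F(0)\ne0$.

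These data fit into Section~\ref{sec:construction}. First, $\sigma$ extends to a generator of $\Gal(\Omega/\K)$, because reduction $(\Z/nN\Z)^\times\to(\Z/n\Z)^\times$ is surjective. Second, a root $u\in\E$ of $F$ satisfies \eqref{eq:u}. Indeed, $\K(u)=\E$ and $u^{-1}=\gamma(u)$ for some $\gamma\in\Gal(\E/\K)$. This $\gamma$ has order $2$, since $\gamma^2(u)=u$ and $u\ne\pm1$, and so $u^{-1}=\bar u$. Let $V$ and $h$ be defined by these choices of $\sigma$ and $u$.

\begin{proposition}\label{prop:iso}
The map $\Psi\colon\sum\alpha_iX^i\mapsto\bigl(\sum\alpha_i\sigma^i\bigr)|_V$ is a $\K$-algebra isomorphism from $R_F$ onto $\End_\E(V)$, and $\Psi(X^n)=u\,\mathrm{id}_V$. Under $\Psi$, taking adjoints corresponds to the map
\[
  \Theta\colon R_F\longrightarrow R_F,\qquad \sum\alpha_iX^i\longmapsto\sum\sigma^{-i}(\alpha_i)X^{-i}.
\]
\end{proposition}

\begin{proof}
The formula defines a $\K$-algebra homomorphism on $R$. It sends $X^n$ to $\tau|_V=u\,\mathrm{id}_V$ and hence $F(X^n)$ to $0$, so it is defined on $R_F$. By Proposition~\ref{prop:eigenspace}(ii), the image of a nonzero polynomial of degree less than $ns$ has nullity less than $n$, and is therefore nonzero. So $\Psi$ is injective, and it is bijective because both algebras have dimension $n^2s$ over $\K$. The last assertion is \eqref{eq:adjoint}.
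\end{proof}

It follows that $\Theta$ is an involution of $R_F$, that $X^n\mapsto u$ identifies the center of $R_F$ with $\E$, and that $\Theta$ acts on the center as $\lambda\mapsto\bar\lambda$. We can now deduce \cite[Theorem~4.1]{SZ}.

\begin{theorem}[Santonastaso--Zhou]\label{thm:main}
There is an $\E$-algebra isomorphism $\MF\colon R_F\to M_n(\E)$ such that $\MF(\Theta(a))=\MF(a)^*$ for all $a\in R_F$. For every such isomorphism and every $d$ with $1\le d\le n$, the image of the set $\mathcal S_\ell(F)$ in \eqref{eq:code} is a maximum additive Hermitian $d$-code in $\mathcal H_n(\E/\F)$, of size $q^{sn(n-d+1)/2}$ and minimum distance $d$.
\end{theorem}

\begin{proof}
Like every nondegenerate Hermitian space over a finite field, $(V,h)$ has an orthonormal basis (see \cite[Chapter~10]{Tay92}). In such a basis the adjoint is the conjugate transpose, so the matrix of $\Psi(a)$ is a valid choice of $\MF(a)$.

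Now let $\MF$ be any isomorphism as in the statement, and let $a\in\mathcal S_\ell(F)$ have coefficient vector $\alpha\in\LL^{\ell+1}$. Then $\Psi(a)=f_\alpha|_V$ is self-adjoint, so $\Theta(a)=a$ and $\MF(a)$ is Hermitian. The ranks of $\MF(a)$ and $\Psi(a)$ agree, since both equal $\frac1n\dim_\E(aR_F)$. Hence $\rk(\MF(a))=\rk(H_\alpha)$. As $\alpha\mapsto\MF(a)$ is additive, Theorem~\ref{thm:forms} completes the proof.
\end{proof}

\end{document}
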